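\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Final size and convergence rate of a heterogeneous epidemic:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an SEIR epidemic in a population structured by a trait, with a general contact matrix. Almeida, Bliman, Nadin, Perthame and Vauchelet proved that the susceptible distribution converges to the only solution of the final size equation lying below its initial value. They also proved that the convergence is exponential when this initial value and the contact matrix are bounded away from zero. We derive both results from one elementary inequality: the distance of a function to the solution of the final size equation is controlled by its residual in that equation. The proof uses no spectral theory, compactness or monotone iteration, and it also applies when infected individuals diffuse. It gives an explicit rate, and shows that exponential convergence requires neither of the two lower bounds.
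\end{abstract}

\section{Introduction}

Individuals differ in their contacts, their susceptibility and their response to an infection, and these differences affect how many of them an outbreak reaches. This note is about the mathematics of that question. Its purpose is to give a short proof of the main results of Almeida, Bliman, Nadin, Perthame and Vauchelet \cite{ABNPV}.

We start with their model. Each individual carries a trait $x$ in an open set $\Omega\subset\RR^d$, possibly unbounded. The densities $S,E,I,R$ of susceptible, exposed, infected and removed individuals solve
\begin{subequations}\label{seir}
\begin{align}
\partial_t S(t,x)&=-S(t,x)\int_\Omega\beta(x,y)I(t,y)\,dy,\label{eqS}\\
\partial_t E(t,x)&=S(t,x)\int_\Omega\beta(x,y)I(t,y)\,dy-\alpha(x)E(t,x),\label{eqE}\\
\partial_t I(t,x)&=\alpha(x)E(t,x)-\gamma(x)I(t,x),\label{eqI}\\
\partial_t R(t,x)&=\gamma(x)I(t,x),\label{eqR}
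\end{align}
\end{subequations}
with initial data $S_0,E_0,I_0,R_0$. Here $\alpha$ and $\gamma$ are the incubation and recovery rates, and the \emph{contact matrix} $\beta(x,y)$ measures transmission from trait $y$ to trait $x$. The limit $S_\infty$ of $S$ satisfies a nonlinear integral equation, the \emph{final size equation}. In a homogeneous population this is a scalar equation, which goes back to Kermack and McKendrick \cite{KM}. In general, one has to show that it determines $S_\infty$, and to find how fast the limit is approached.

It is classical to write such equations in terms of the cumulative force of infection $\ln(S_0/S)$; see Refs.~\cite{Diekmann,Thieme77} and the survey \cite{DIT}. They then become fixed point problems for an increasing concave map, to which Krasnosel'skii's uniqueness argument \cite{Kras} applies whenever two solutions have a bounded ratio. For the limit equation with no initially infected individuals, Ref.~\cite[Theorem 5.4]{BCDI} gives a short proof of this kind. It assumes a compact trait space, a continuity condition, and an iterated kernel bounded away from zero. Ref.~\cite{Thieme24} obtains uniqueness for that equation under semi-separability or comparability conditions on the kernel; see also Ref.~\cite{Inaba}. These conditions may fail when $\beta$ is merely measurable, bounded and positive, and the uniqueness argument gives no rate in time.

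In the latter generality, the only proof we know is that of Ref.~\cite{ABNPV}, which is built on the \emph{next-generation operator}. The Krein--Rutman theorem provides eigenfunctions of its adjoint, and its spectral radius is shown to fall below $1$ along the trajectory. This gives exponential decay, and uniqueness below $S(T,\cdot)$ for large $T$. A monotone iteration and a first contact argument then extend uniqueness up to $S_0$. With diffusion these steps are carried out again, using Kato's inequality and a separate construction of the principal eigenvalue.

We replace all of these steps with one inequality, Lemma~\ref{lem:key}, which bounds the distance to the fixed point by a multiple of the residual. A second solution has residual zero, which gives uniqueness. The trajectory has a residual bounded by a multiple of the mass of $E+I$, which gives the exponential rate.

The ingredients have precedents. Concavity is used in the spirit of Ref.~\cite{Kras}. Thieme \cite[Remark 3.4]{Thieme24} observes that the final cumulative force of infection is a supersolution of the linearized equation, and tests this inequality against an eigenfunctional. We instead add a constant to this supersolution on a set of small mass, which makes it \emph{uniformly} strict, and use the result as a weight in the supremum norm, as in the Collatz--Wielandt bound. Treating a small exceptional set separately is an idea borrowed from the sliding method of Berestycki and Nirenberg \cite{BN}. Bounding a Lyapunov functional by its dissipation is a standard way to obtain a rate. Our contribution is the explicit weight, and the use of the resulting inequality for both halves of the theorem.

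Section~\ref{sec:results} lists the hypotheses and states the two theorems. They are proved in Section~\ref{sec:nodiff} (without diffusion) and Section~\ref{sec:diff} (with diffusion). Section~\ref{sec:ex} evaluates the rate in two examples.

\section{Assumptions and main results}\label{sec:results}

\paragraph{The model without diffusion.}
Relations between functions of the trait are understood almost everywhere. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $L^\infty_+(\Omega)$ for the bounded nonnegative functions. The coefficients satisfy
\begin{equation}\label{hyp}
\alpha,\gamma\in L^\infty(\Omega),\quad
\mu:=\min\Big(\essinf_\Omega\alpha,\ \essinf_\Omega\gamma\Big)>0,\quad
\beta\in L^\infty(\Omega\times\Omega),\quad \beta>0,
\end{equation}
and the initial data satisfy
\begin{equation}\label{init}
S_0,E_0,I_0,R_0\in L^\infty_+(\Omega),\quad S_0>0,\quad E_0+I_0\not\equiv0,\quad
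\int_\Omega(S_0+E_0+I_0+R_0)\,dx=1.
\end{equation}
We set $\kappa:=\|\beta\|_\infty/\mu$.

As in Ref.~\cite{ABNPV}, the results concern the global nonnegative solution. It is continuous in time with values in $L^1(\Omega)$ and satisfies the equations in Duhamel form. (Its construction is the usual one. Given $I\geq0$, solve the linear equations for $S$, $E$ and a new $I$ in turn. This preserves signs and is a contraction for short times, and conservation of the total mass makes the solution global.)

\begin{theorem}\label{th1}
Under \eqref{hyp} and \eqref{init}, let $(S,E,I,R)$ solve \eqref{seir}. Then $S$ is decreasing in time, and there are $S_\infty,R_\infty\in L^\infty_+(\Omega)\cap L^1(\Omega)$ and constants $C,\lambda>0$ such that $e^{-\kappa}S_0\leq S_\infty\leq S_0$ and
\begin{equation}\label{conv}
\|S(t)-S_\infty\|_\infty+\|E(t)\|_\infty+\|I(t)\|_\infty+\|R(t)-R_\infty\|_\infty\leq Ce^{-\lambda t},\qquad t\geq0.
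\end{equation}
Among measurable functions with $0<S_\infty\leq S_0$, the limit is the only solution of
\begin{equation}\label{fs}
\ln S_\infty(x)-\int_\Omega\frac{\beta(x,y)}{\gamma(y)}S_\infty(y)\,dy
=\ln S_0(x)-\int_\Omega\frac{\beta(x,y)}{\gamma(y)}(S_0+E_0+I_0)(y)\,dy.
\end{equation}
Finally, $R_\infty=S_0+E_0+I_0+R_0-S_\infty$.
\end{theorem}

In particular $\essinf S_\infty>0$ whenever $\essinf S_0>0$, so this statement contains Theorem~2.1 of Ref.~\cite{ABNPV}. That theorem assumes in addition that $\beta\in L^2(\Omega\times\Omega)$ and, for the exponential rate, that $\essinf S_0>0$ and $\essinf\beta>0$. An admissible value of $\lambda$ is given in \eqref{rate}.

\paragraph{The model with diffusion.}
Now let $\Omega$ be smooth and bounded, and replace \eqref{eqI} by
\begin{equation}\label{eqIdiff}
\partial_tI=\alpha E-\gamma I+\Delta I\quad\text{in }\Omega,\qquad \partial_nI=0\quad\text{on }\partial\Omega.
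\end{equation}
Let $\Phi_0$ solve $-\Delta\Phi_0+\gamma\Phi_0=S_0+E_0+I_0$ in $\Omega$, with $\partial_n\Phi_0=0$ on $\partial\Omega$. The next statement contains Theorem~2.2 of Ref.~\cite{ABNPV}, with the same hypotheses removed.

\begin{theorem}\label{th2}
Under \eqref{hyp} and \eqref{init}, let $(S,E,I,R)$ solve the system with diffusion. Then $S$ is decreasing in time, and \eqref{conv} holds for some $C,\lambda>0$ and $S_\infty,R_\infty\in L^\infty_+(\Omega)\cap L^1(\Omega)$ with $e^{-\kappa}S_0\leq S_\infty\leq S_0$. The problem
\begin{equation}\label{fsdiff}
-\Delta\Phi_\infty+\gamma\Phi_\infty
=S_0\exp\Big(\int_\Omega\beta(\cdot,y)(\Phi_\infty-\Phi_0)(y)\,dy\Big)\ \text{ in }\Omega,
\qquad\partial_n\Phi_\infty=0\ \text{ on }\partial\Omega,
\end{equation}
has exactly one solution $\Phi_\infty\leq\Phi_0$, and $S_\infty$ equals the right-hand side of the equation in \eqref{fsdiff}.
\end{theorem}

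\paragraph{The role of the positivity of $\beta$.}
A two-group example in Ref.~\cite{ABNPV} shows that uniqueness can fail if one only assumes $\beta\geq0$. Apart from making the decrease of $S$ strict, the hypothesis $\beta>0$ enters our proof once: it ensures that the function $b$ in \eqref{defF} is positive. All the other conclusions therefore hold as soon as $\beta\geq0$ and $b>0$.

\section{General contact matrices without diffusion}\label{sec:nodiff}

In Section~\ref{sec:limit} we show that the trajectory solves a fixed point equation up to an explicit error. Section~\ref{sec:key} contains the key inequality, and Theorem~\ref{th1} follows in Section~\ref{sec:proof}. Section~\ref{sec:herd} records a by-product.

Let $L$ be multiplication by $\gamma$, so that \eqref{eqI} reads $\partial_tI+LI=\alpha E$. Until the last step of the proof, we use only the following properties of $L$:
\begin{equation}\label{propL}
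\begin{gathered}
L^{-1}\text{ and }e^{-tL}\text{ preserve nonnegativity},\qquad \int_\Omega Lg\,dx=\int_\Omega\gamma g\,dx,\\
\|L^{-1}g\|_1\leq\mu^{-1}\|g\|_1,\qquad \|e^{-tL}g\|_\infty\leq e^{-\mu t}\|g\|_\infty.
\end{gathered}
\end{equation}

\subsection{Cumulative force of infection and long time limit}\label{sec:limit}

Set $Pg(x):=\int_\Omega\beta(x,y)g(y)\,dy$ and $B:=PL^{-1}$. The operator $B$ preserves nonnegativity, and
\begin{equation}\label{boundB}
\|Bg\|_\infty\leq\kappa\|g\|_1.
\end{equation}
For measurable $w\geq0$, define
\begin{equation}\label{defF}
F(w):=b+B\big(S_0f(w)\big),\qquad\text{where}\quad b:=B(E_0+I_0),\quad f(s):=1-e^{-s}.
\end{equation}
We have $b>0$, because $\beta>0$ and $L^{-1}(E_0+I_0)$ is nonnegative and nonzero. By \eqref{init} and \eqref{boundB}, we also have $b\leq F(w)\leq\kappa$. Finally, let
\[
u(t):=P\int_0^tI(s)\,ds,\qquad N(t):=\int_\Omega(E+I)(t,x)\,dx,
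\]
so that $S(t)=S_0e^{-u(t)}$ by \eqref{eqS}.

\begin{lemma}\label{lem:limit}
For all $t\geq0$,
\begin{equation}\label{residual}
0\leq F(u(t))-u(t)\leq\kappa N(t).
\end{equation}
As $t\to\infty$, $u(t)$ increases to a fixed point $v$ of $F$, and $S(t)$ decreases to $S_\infty:=S_0e^{-v}\geq e^{-\kappa}S_0$.
\end{lemma}

\begin{proof}
Add the equations for $S$, $E$ and $I$, and integrate in time:
\begin{equation}\label{balance}
L\int_0^tI(s)\,ds=E_0+I_0+S_0f(u(t))-(E+I)(t).
\end{equation}
Applying $B$ gives $u=F(u)-B(E+I)$, and \eqref{residual} follows from \eqref{boundB}. Thus $u$ is nondecreasing and at most $\kappa$, so it has a pointwise limit $v\leq\kappa$. The functional
\[
V(t):=\int_\Omega\big[2(S-S_\infty+E)+I\big](t,x)\,dx
\]
satisfies
\begin{equation}\label{lyap}
V\geq N\geq0,\qquad V(0)\leq2,\qquad V'=-\int_\Omega(\alpha E+\gamma I)\,dx\leq-\mu N.
\end{equation}
Hence $N$ is integrable on $(0,\infty)$, and $N(t_n)\to0$ for some sequence $t_n\to\infty$. Along this sequence, \eqref{residual} and dominated convergence give $F(v)=v$.

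To see that the monotonicity is strict, note that $N'\geq-\|\gamma\|_\infty N$, so $N$ never vanishes. If $I$ were zero on a time interval, its equation would force $E$, and thus $N$, to be zero there. Since $\beta>0$, it follows that $u$ is strictly increasing.
\end{proof}

\subsection{An error bound for the final size equation}\label{sec:key}

Since $b>0$ and $S_0$ is integrable, dominated convergence allows us to fix $\delta\in(0,\kappa]$ such that
\begin{equation}\label{delta}
\kappa\int_DS_0\,dx\leq\frac12,\qquad\text{where }D:=\{x\in\Omega:\ b(x)<\delta\}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $v\geq0$ be a fixed point of $F$. Then every $w\in L^\infty_+(\Omega)$ satisfies
\[
\|w-v\|_\infty\leq\frac{4\kappa}{\delta}\,\|w-F(w)\|_\infty.
\]
In particular, $F$ has no other nonnegative fixed point.
\end{lemma}

\begin{proof}
Recall that $0<b\leq v\leq\kappa$. Put $q:=f(v)/v\in(0,1]$ and $Tg:=B(S_0qg)$, so that $T$ is linear and preserves nonnegativity. As $f$ is increasing and concave with $f(0)=0$, its chord between $v(x)$ and any other point of $[0,\infty)$ has slope in $[0,q(x)]$. Thus $|f(w)-f(v)|\leq q|w-v|$, and with $\varepsilon:=\|w-F(w)\|_\infty$ we get
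\begin{equation}\label{lin}
|w-v|\leq\varepsilon+|F(w)-F(v)|\leq\varepsilon+T|w-v|.
\end{equation}
The equation $F(v)=v$ says that $Tv=v-b$, while \eqref{boundB} and \eqref{delta} give $T\one_D\leq1/2$. The weight $\phi:=v+\delta\one_D$ therefore satisfies
\begin{equation}\label{weight}
\delta\leq\phi\leq2\kappa,\qquad \phi-T\phi\geq b+\delta\one_D-\frac\delta2\geq\frac\delta2.
\end{equation}
Let $m:=\|(w-v)/\phi\|_\infty$ be the least constant with $|w-v|\leq m\phi$. By \eqref{lin} and \eqref{weight},
\[
|w-v|\leq\varepsilon+mT\phi\leq m\phi-\Big(\frac{m\delta}{2}-\varepsilon\Big).
\]
Since $\phi$ is bounded, the minimality of $m$ forces $m\delta/2\leq\varepsilon$. Hence $\|w-v\|_\infty\leq2\kappa m\leq4\kappa\varepsilon/\delta$. Any nonnegative fixed point $w$ is bounded by $\kappa$ and has $\varepsilon=0$, so it equals $v$.
\end{proof}

\subsection{Convergence rate and final size equation -- Proof of Theorem \ref{th1}}\label{sec:proof}

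\paragraph{\it Step 1. Exponential decay of $N$.}
Apply Lemma~\ref{lem:key} to $w=u(t)$ and use \eqref{residual}:
\begin{equation}\label{SN}
0\leq S(t)-S_\infty\leq S_0\,\big(v-u(t)\big)\leq\frac{4\kappa^2}{\delta}\,N(t)\,S_0.
\end{equation}
Integration over $\Omega$ shows that $V\leq(2+8\kappa^2/\delta)N$. Then \eqref{lyap} gives $V'\leq-\lambda V$, and so
\begin{equation}\label{rate}
N(t)\leq V(t)\leq2e^{-\lambda t},\qquad\text{with}\quad\lambda:=\frac{\mu\delta}{2\delta+8\kappa^2}<\mu.
\end{equation}

\paragraph{\it Step 2. Uniform convergence.}
By \eqref{SN} and \eqref{rate}, $\|S(t)-S_\infty\|_\infty=O(e^{-\lambda t})$. Since $\lambda<\mu$, Duhamel's formula gives successively
\begin{align*}
\|E(t)\|_\infty&\leq e^{-\mu t}\|E_0\|_\infty+\|S_0\|_\infty\|\beta\|_\infty\int_0^te^{-\mu(t-s)}N(s)\,ds=O(e^{-\lambda t}),\\
\|I(t)\|_\infty&\leq e^{-\mu t}\|I_0\|_\infty+\|\alpha\|_\infty\int_0^te^{-\mu(t-s)}\|E(s)\|_\infty\,ds=O(e^{-\lambda t}).
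\end{align*}
So $I$ decays exponentially in both $L^1$ and $L^\infty$. Hence $R_\infty:=R_0+\gamma\int_0^\infty I(s)\,ds$ belongs to $L^\infty_+(\Omega)\cap L^1(\Omega)$, and $\|R(t)-R_\infty\|_\infty=O(e^{-\lambda t})$. This proves \eqref{conv}.

\paragraph{\it Step 3. Identification of the limit.}
The functions $0<\widetilde S\leq S_0$ are those of the form $S_0e^{-w}$ with $w\geq0$. For such a function, equation \eqref{fs} reads $w=F(w)$. By Lemmas~\ref{lem:limit} and~\ref{lem:key}, this holds if and only if $w=v$, that is, $\widetilde S=S_\infty$. The formula for $R_\infty$ follows from $\partial_t(S+E+I+R)=0$. Theorem~\ref{th1} is proved.\hfill$\square$

\subsection{Herd immunity at the final state}\label{sec:herd}

The proof in Ref.~\cite{ABNPV} rests on the fact that the final next-generation operator $Kg:=S_\infty Bg$ has spectral radius less than $1$. We did not need this fact, but the weight $\phi$ gives it in quantitative form. Since $e^{-v}\leq q$, \eqref{weight} implies
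\[
B(S_\infty\phi)\leq T\phi\leq\rho\,\phi,\qquad\rho:=1-\frac{\delta}{4\kappa}.
\]
Starting from $|Bg|\leq(\kappa/\delta)\|g\|_1\,\phi$, induction gives $|K^{n+1}g|\leq(\kappa/\delta)\|g\|_1\,\rho^nS_\infty\phi$. The spectral radius of $K$ on $L^1(\Omega)$ is thus at most $\rho$. If $\beta\in L^2(\Omega\times\Omega)$, the same bound holds on $L^2(\Omega)$, because $K$ is then bounded from $L^2$ to $L^1\cap L^2$, and $S_\infty\phi\in L^2$.

\section{General contact matrices with diffusion}\label{sec:diff}

\subsection{Long time limit and convergence rate}

We now take $L:=\gamma-\Delta$ with Neumann boundary conditions, and use the following textbook facts about the linear heat equation on a smooth bounded open set \cite{Ouhabaz}. The operator $-L$ generates a strongly continuous semigroup on $L^1(\Omega)$ that preserves nonnegativity and satisfies $\|e^{-tL}g\|_p\leq e^{-\mu t}\|g\|_p$ for $p=1,\infty$. Moreover $\int_\Omega\Delta g\,dx=0$ for $g$ in the domain of $L$. Since $L^{-1}=\int_0^\infty e^{-tL}\,dt$, all the properties \eqref{propL} follow.

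As for any mild solution \cite[Section 3.1]{ABHN}, the function $\int_0^tI(s)\,ds$ lies in the domain of $L$, and
\[
I(t)-I_0+L\int_0^tI(s)\,ds=\int_0^t\alpha E(s)\,ds.
\]
This justifies \eqref{balance} and, after integration over $\Omega$, the computation of $V'$ and $N'$. Therefore Lemmas~\ref{lem:limit} and~\ref{lem:key} and Steps~1 and~2 of Section~\ref{sec:proof} apply as written, with $B=PL^{-1}$ for the new $L$.

\subsection{Final size equation -- Proof of Theorem \ref{th2}}

Only the assertions about \eqref{fsdiff} remain. That problem reads
\[
L\Phi=S_0e^{-P(\Phi_0-\Phi)},\qquad\text{where }\Phi_0=L^{-1}(S_0+E_0+I_0).
\]
Set $\Phi_\infty:=L^{-1}S_\infty$. Then $\Phi_\infty\leq\Phi_0$ and $P(\Phi_0-\Phi_\infty)=F(v)=v$, so $\Phi_\infty$ solves \eqref{fsdiff} with right-hand side $S_0e^{-v}=S_\infty$.

Conversely, let $\Phi\leq\Phi_0$ be a solution, and put $w:=P(\Phi_0-\Phi)\geq0$. Then $\Phi=L^{-1}(S_0e^{-w})$, and inserting this in the definition of $w$ gives $w=F(w)$. By Lemma~\ref{lem:key}, $w=v$, and so $\Phi=\Phi_\infty$. Theorem~\ref{th2} is proved.\hfill$\square$

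\section{Examples: explicit rates}\label{sec:ex}

To evaluate the rate \eqref{rate}, it is enough to find one $\delta\in(0,\kappa]$ satisfying \eqref{delta}. We do not claim that the resulting rates are sharp.

\subsection{Contact matrices bounded from below}

Suppose that $\beta\geq\underline\beta>0$, as in the exponential estimates of Ref.~\cite{ABNPV}. With or without diffusion, \eqref{propL} gives $\int_\Omega\gamma L^{-1}(E_0+I_0)\,dx=N(0)$, and hence
\[
b\geq\delta:=\underline\beta\,N(0)/\|\gamma\|_\infty.
\]
The set $D$ is then empty, and the weight $\phi$ is $v$ itself.

\subsection{A Gaussian contact matrix}

Take $\Omega=\RR^d$ and $\beta(x,y)=e^{-|x-y|^2}$ in \eqref{seir}. This kernel is neither square integrable nor bounded away from zero. Choose $r$ so large that $\kappa\int_{|x|>r}S_0\,dx\leq1/2$ and $\int_{|x|\leq r}(E_0+I_0)\,dx\geq N(0)/2$. On the ball $\{|x|\leq r\}$ we then have
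\[
b\geq\delta:=e^{-4r^2}N(0)/(2\|\gamma\|_\infty).
\]
So $D$ lies outside this ball, and \eqref{delta} holds.

\section{Conclusion}

For the heterogeneous SEIR model, with or without diffusion, uniqueness of the final size and exponential convergence both follow from one error bound. That bound relies on three features of the model: the function $1-e^{-s}$ is increasing and concave, the initial cases exert some force of infection on every trait, and a group of small mass exerts a uniformly small one. The spectral bound on the next-generation operator comes out as a consequence.

Like the original proof, ours depends on the exact relation $S=S_0e^{-u}$, so it does not cover models with births or waning immunity.

\end{document}
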